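\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}

\def\AAA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\Cc{\mathcal{C}}
\def\Kc{\mathcal{K}}
\def\Mc{\mathcal{M}}
\def\Nc{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\aen{\mathfrak{a}}
\def\ben{\mathfrak{b}}
\def\Ss{\mathsf{S}}
\def\Ws{\mathsf{W}}
\def\an{\mathrm{an}}
\def\Lie{\mathrm{Lie}}
\def\sk{\mathrm{sk}}
\def\eps{\varepsilon}
\def\lra{\longrightarrow}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\ul{\underline}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
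\DeclareMathOperator{\Th}{Th}

\title{Gelfand--Fuchs cohomology of affine varieties\\ and families of finite subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hennion and Kapranov identified the cohomology algebra of the Lie algebra of regular
vector fields on a smooth affine complex variety with that of a space of sections.
We give a short proof of their theorem, without factorization algebras,
$\mathcal D$-modules or $\infty$-categories. The main step is a local-to-global principle
for polydifferential morphisms of Chevalley--Eilenberg complexes. It is obtained from the
Poincar\'e lemma on an affine space of monic polynomials.
\end{abstract}

\tableofcontents
\addtocounter{section}{-1}

\section*{Introduction}

\paragraph{Statement of the result.}
Fix a smooth affine variety $X$ of dimension $n$ over $\CC$, and let $T(X)$ be the Lie
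algebra of derivations of its coordinate ring. We study $H^\bullet_\Lie(T(X))$, with
trivial coefficients and with no continuity condition on cochains.

Let $\sk_{2n}$ be the union of the Schubert cells of real dimension $\le 2n$ in the
Grassmannian $G(n,\CC^\infty)$. Let $Y_n$ be the space of $n$-frames whose span belongs
to $\sk_{2n}$. As $GL_n(\CC)$ acts on $Y_n$, the tangent bundle of $X$ has an associated
bundle $\ul Y_X\to X_\an$ with fiber $Y_n$. Hennion and Kapranov \cite[\S6.4]{HK} proved
that there is an isomorphism of graded algebras
\[
H^\bullet_\Lie(T(X))\,\simeq\, H^\bullet\bigl(\Sect(\ul Y_X/X_\an),\CC\bigr),
\]
where $\Sect$ is the space of continuous sections. They deduced that the left side is
finite-dimensional in each degree, and is determined by $n$, the rational homotopy type
of $X_\an$ and the Chern classes. We give a new proof of all these assertions
(Theorem \ref{thm:main}). Our isomorphism, like theirs, is natural for \'etale maps.
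It is constructed independently, and we do not compare the two maps. Other ground fields
of characteristic $0$ are covered by extension of scalars, as explained in \cite{HK}.

\paragraph{Relation to earlier work.}
Gelfand and Fuchs \cite{GF} computed the cohomology of the Lie algebra $W_n$ of formal
vector fields. For smooth vector fields and continuous cochains, the description by a
space of sections is due to Haefliger \cite{H1} and to Bott and Segal \cite{BS}.
According to \cite{HK}, the algebraic statement was conjectured by Feigin. The proof in
\cite{HK} extends the functorialities of $\mathcal D$-modules to pro-objects, and shows that
covariant Verdier duality on the Ran space preserves factorization algebras. It then passes
to topology through the Riemann--Hilbert correspondence and non-abelian Poincar\'e duality.
We know of no other proof. The later papers \cite{BiD} and \cite{FKK} treat neighboring
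questions: polydifferential cochains with tensor coefficients, and subalgebras of finite
codimension in $W_n$.

\paragraph{Method of proof: monic polynomials in place of the Ran space.}
A connection on $X$ gives an explicit morphism $\phi$ from the Chevalley--Eilenberg chain
complex of $T(X)$ to a model $\Ss(\Omega^\bullet(X))$ of the space of sections. By the
theorem of Gelfand and Fuchs, $\phi$ is a quasi-isomorphism on the formal neighborhood of
any finite subset of $X$. The difficulty is to pass from finite subsets to $X$.

To do this we choose a finite map $(t_1,\dots,t_n)\colon X\to\AAA^n$ and consider the
finite subschemes
\[
f_1(t_1)=\cdots=f_n(t_n)=0,\qquad f_i\ \text{monic of degree } N.
\]
They form a flat family over $\AAA^{nN}$, so the cone of $\phi$, completed along this
family, is acyclic. The condition that such a subscheme contain given points is
\emph{linear} in the coefficients of the $f_i$, and any $N$ points lie on one of them.
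Because of this, the de Rham complex of $\AAA^{nN}$ with coefficients in the completed
cone recovers the original cone in degrees $\ge -N$. This de Rham complex has finite
length, so there is no question of convergence.

We believe this argument to be new. The other ingredients have known sources.
Recovering a global complex from a space of finite subsets is an idea of Beilinson and
Drinfeld \cite{BD}, and completions along diagonals are used in \cite[\S5.2]{HK}.
The plan of mapping a model of the space of sections to the cochains of vector fields is
Haefliger's \cite{H1}. The model is that of Sullivan \cite{Su} and Haefliger \cite{H2},
written as a coalgebra in the manner of \cite{Be,BFM}. The construction of $\phi$ rests
on Bott's vanishing argument, cf.\ \cite{Bo}.

\paragraph{Plan of the paper.}
Chapter \ref{sec:not} lists the classical results that we use without proof.
Chapter \ref{sec:LG} proves the local-to-global principle. Chapter \ref{sec:model}, which
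is independent of it, constructs the model of the space of sections. We prove what we need
about this model because $X_\an$ need not be nilpotent and $\Omega^\bullet(X)$ is not of
finite type. In Chapter \ref{sec:VF} we define $\phi$ and deduce the theorem.

\section{Notations and conventions}\label{sec:not}

\paragraph{Basic notations.}
Vector spaces and unadorned tensor products are over $\CC$. Differentials have degree
$+1$, signs follow the Koszul rule, and $*$ is the graded dual. A \emph{cdga} is a unital
commutative dg-algebra in degrees $\ge0$. For a cdga $C$ we put
$C[s,ds]=C\otimes\Omega^\bullet(\AAA^1)$.

We take $X$ connected, with $n\ge1$. This is harmless: both sides of the theorem turn
disjoint unions into tensor products, and equal $\CC$ for a point. We write $\Oc=\CC[X]$,
and $\Omega^\bullet(X)$ for the cdga of regular forms.

For a simplicial set $K$, let $\Th(K)$ be the cdga of compatible smooth complex forms on
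its simplices. It vanishes above degree $\dim K$, turns inclusions into surjections, and
is naturally quasi-isomorphic to Sullivan's cdga of polynomial forms
\cite[\S\S10,11]{FHT}. By $\Sing$ of a manifold we mean its simplicial set of smooth
simplices.

A matrix $\omega$ of degree $1$ elements of a cdga has curvature
$F_\omega=d\omega+\omega^2$ and Chern forms $c_i(F_\omega)$, given by
$\det(1+\frac{\sqrt{-1}}{2\pi}F)=\sum c_i(F)$. The Chern--Simons forms
$\cs_i(\omega_0,\omega_1)$ of the segment from $\omega_0$ to $\omega_1$ satisfy
$d\cs_i=c_i(F_{\omega_1})-c_i(F_{\omega_0})$. All these forms are invariant under
simultaneous gauge transformations.

\paragraph{Chevalley--Eilenberg coalgebras.}
Call a graded cocommutative coalgebra $C$ \emph{connected} if $C^0=\CC$ and $C^{>0}=0$.
For a graded space $L$ in negative degrees, $\Sym L$ is the cofree connected coalgebra
on $L$. Thus a coderivation of $\Sym L$, or a coalgebra map into it, is determined by its
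projection to $L$, which can be arbitrary.

A \emph{CE-coalgebra} is $\Sym L$ with a coalgebra differential $\partial$. We write
$\partial_q\colon\Sym^qL\to L$ for the components of $\partial$, and $\phi_q$ for those of
a morphism $\phi$. We call $\phi_1$ the \emph{linear part}. The filtration by word length
is finite in each degree, and it shows that
\begin{equation}\label{eq:linear}
\text{if $\phi_1$ is a quasi-isomorphism, then so is $\phi$.}
\end{equation}
One example is $\CE_\bullet(T(X))=\Sym(T(X)[1])$, whose dual cdga computes
$H^\bullet_\Lie(T(X))$. Another is the dual $\Sym U^*$ of a Sullivan algebra $\Lambda U$,
when $U$ is of finite type and lies in degrees $\ge2$.

\paragraph{Classical results.}
Put
\[
Q=\CC[c_1,\dots,c_n]/(\deg>2n),\qquad \Ws=Q\otimes\Lambda(h_1,\dots,h_n),
\]
with $\deg c_i=2i$ and $dh_i=c_i$. Let $\CE^\bullet(W_n)$ be the cdga of continuous
cochains of $W_n$. Let $\Xi$ be the matrix of $1$-cochains
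$\Xi^i_k(\alpha)=\partial_k\alpha^i(0)$, where $\alpha=\sum\alpha^i\partial_i\in W_n$.

\begin{itemize}
\item[(GF)] The assignment $c_i\mapsto c_i(F_{-\Xi})$, $h_i\mapsto\cs_i(0,-\Xi)$ defines
a quasi-isomorphism $\Ws\to\CE^\bullet(W_n)$. This is the theorem of Gelfand and Fuchs
\cite{GF}; see also \cite{Go} and \cite[\S2.2]{Fu}.

\item[(DR)] The map $\Omega^\bullet(X)\to\Th(\Sing X_\an)$ is a quasi-isomorphism
\cite{Gr}. The space $X_\an$ is homotopy equivalent to a finite simplicial complex of
dimension $\le n$ \cite{AF}. (The Morse function used there is real algebraic, so it has
finitely many critical points.)
\end{itemize}
We also use three facts from Sullivan's theory \cite[\S\S12,14,15]{FHT}. In (S2) and (S3)
all spaces, including fibers, are simply connected with finitely generated homotopy
groups.
\begin{itemize}
\item[(S1)] Let $P\to\Mc$ be a relative Sullivan algebra and $g\colon C\to C'$ a
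quasi-isomorphism of $P$-cdga's. A $P$-morphism $\Mc\to C'$ lifts to $C$ up to homotopy,
and the lift is unique up to homotopy. If $g$ is surjective, there is a strict lift.
A homotopy of maps into $C$ is a $P$-morphism into $C[s,ds]$.

\item[(S2)] Let $Z\to Z_0$ be a fibration with fiber $Y$. A Sullivan model
$\Mc_0\to\Th(Z_0)$ extends to a relative minimal model $\Mc_0\otimes\Lambda V\to\Th(Z)$.
Here $\Lambda V$ is the minimal model of $Y$, and $V^k\simeq\Hom(\pi_kY,\CC)$.
If $\Mc_0\to\Mc_1$ is a Sullivan model of a map $Z_1\to Z_0$, then
$\Mc_1\otimes\Lambda V$ is a model of $Z_1\times_{Z_0}Z$.

\item[(S3)] A quasi-isomorphism between Sullivan models of such spaces is a
quasi-isomorphism on linear parts.
\end{itemize}

\numberwithin{equation}{subsection}

\section{A local-to-global principle}\label{sec:LG}

\subsection{Local coalgebras and their completions}

\begin{Defi}
A CE-coalgebra $\Sym L$ is \emph{local} if each $L^j$ is a finitely generated projective
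$\Oc$-module and the $\partial_q$ are polydifferential. This means that on each product
$L^{j_1}\times\cdots\times L^{j_q}$ they are differential operators of bounded order in
every argument. A morphism of local coalgebras is \emph{local} if its components are
polydifferential.
\end{Defi}

The symmetric powers here are still taken over $\CC$. Let $R$ be a commutative algebra
and $I\subset R\otimes\Oc$ an ideal. Put $L_m=(R\otimes L)/I^m(R\otimes L)$ and define,
degree by degree,
\[
\Sym(L)^\wedge_I=\varprojlim_m\,\Sym_R(L_m),\qquad
\Sym(L)^\vee_I=\varinjlim_m\,\Hom_R(\Sym_R(L_m),R).
\]
An $R$-linear differential operator of order $r$ takes multiples of $I^m$ to multiples of
$I^{m-r}$. So the $R$-linear extensions of $\partial$ and of local morphisms are
continuous. The two objects above are therefore complexes of $R$-modules, functorial for
local morphisms.

For $R=\CC$, the complex $\Sym(L)^\vee_I$ is a sub-cdga of $(\Sym L)^*$. When $I$ is the
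ideal of a point $x\in X(\CC)$ we denote it $\Sym(L)^\vee_x$. As a graded algebra, it is
freely generated by the continuous dual of the formal completion of $L$ at $x$. If $I$
has a finite zero set $S$, then by the Chinese remainder theorem multiplication is an
isomorphism of cdga's
\begin{equation}\label{eq:CRT}
\bigotimes_{x\in S}\Sym(L)^\vee_x\ \simeq\ \Sym(L)^\vee_I .
\end{equation}

\begin{thm}\label{thm:LG}
Let $\phi\colon\Sym L\to\Sym L'$ be a local morphism of local coalgebras. Suppose that
$\phi^*\colon\Sym(L')^\vee_x\to\Sym(L)^\vee_x$ is a quasi-isomorphism for every
$x\in X(\CC)$. Then $\phi$ is a quasi-isomorphism.
\end{thm}

The proof occupies the rest of this chapter.

\subsection{A Poincar\'e lemma for monic polynomials}

By Noether normalization, choose $t_1,\dots,t_n\in\Oc$ such that $\Oc$ is finite over
$\CC[t_1,\dots,t_n]$. Since $X$ is smooth, $\Oc$ is a projective module over this ring.
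Fix $N\ge1$, and let $R$ be the polynomial ring in the $nN$ coefficients of
\[
f_i(y)=y^N+\sum_{j=0}^{N-1}b_{ij}y^j,\qquad i=1,\dots,n.
\]
For $q\ge0$ let $\Oc_q=\Oc^{\otimes q}$, and let $t_{ia}\in\Oc_q$ be $t_i$ placed in the
$a$th factor. Let $J\subset R\otimes\Oc_q$ be the ideal generated by all the
$f_i(t_{ia})$. We write $(\Omega^\bullet_R,d_R)$ for the de Rham complex of $R$.

\begin{lem}\label{lem:poincare}
Let $G$ be a finitely generated $\Oc_q$-module. The $J$-adic completion of
$(\Omega^\bullet_R\otimes G,\ d_R\otimes1)$ is exact in positive degrees. If $q\le N$,
the natural map from $G$ to its $H^0$ is an isomorphism.
\end{lem}

\begin{proof}
Let $Z\subset X^q$ be a closed subset, defined by an ideal $\aen$. Denote by $G_Z$ the
$\aen$-adic completion of $G$, and by $D_Z$ the $(\aen+J)$-adic completion of
$\Omega^\bullet_R\otimes G$. Call $Z$ \emph{good} if the natural map $G_Z\to D_Z$ is a
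quasi-isomorphism, where $G_Z$ is placed in degree $0$.

\emph{Step 1. If $Z$, $Z'$ and $Z\cap Z'$ are good, then so is $Z\cup Z'$.}
This is the Mayer--Vietoris argument for completions, cf.\ \cite{Ha}. For a finitely
generated module $M$ over a Noetherian ring and ideals $\aen,\ben$, the sequences
\[
0\to M/(\aen^mM\cap\ben^mM)\to M/\aen^mM\oplus M/\ben^mM\to M/(\aen^m+\ben^m)M\to0
\]
are exact, and remain so in the limit because the transition maps are surjective. By the
Artin--Rees lemma, the outer limits are the $\aen\ben$-adic and $(\aen+\ben)$-adic
completions. Thus
\[
0\to G_{Z\cup Z'}\to G_Z\oplus G_{Z'}\to G_{Z\cap Z'}\to0
\]
is exact, and so is the same sequence for $D$. The five lemma gives the claim.

\emph{Step 2.} Let $\lambda=(\sim_1,\dots,\sim_n)$ be a tuple of equivalence relations on
$\{1,\dots,q\}$, each with at most $N$ classes. Let $Z_\lambda$ be defined by the ideal
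\[
\aen=(\,t_{ia}-t_{ia'}\ :\ a\sim_ia',\ 1\le i\le n\,).
\]
We show that \emph{$Z_\lambda$ is good}. Choose a set $S_i$ of representatives for
$\sim_i$, and put
\[
g_i(y)=y^{N-|S_i|}\prod_{a\in S_i}(y-t_{ia}),\qquad
f_i(y)-g_i(y)=\sum_{j=0}^{N-1}u_{ij}y^j.
\]
Then $u_{ij}-b_{ij}\in\Oc_q$. Hence $R\otimes\Oc_q=\Oc_q[u_{ij}]$, and
$\Omega^\bullet_R\otimes G$ is the de Rham complex in the variables $u_{ij}$ with
coefficients in $G$. Give $u_{ij}$ and $du_{ij}$ weight $1$, and give $\Oc_q$ and $G$
weight $0$. The ideal $\ben=\aen+J$ is generated by $\aen$ and the elements
\[
f_i(t_{ia})=\sum_j u_{ij}\,t_{ia}^{\,j},\qquad a\in S_i,
\]
which have weight $1$. So $\ben^m$ is homogeneous, and its part of weight $0$ is $\aen^m$.

Let $\pi$ be the projection onto the part of weight $0$, which is $G$. Let $\kappa$ be
zero in weight $0$, and $1/w$ times the contraction with
$\sum u_{ij}\,\partial/\partial u_{ij}$ in weight $w>0$. Then
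$d_R\kappa+\kappa d_R=1-\pi$. The contraction is $\Oc_q[u_{ij}]$-linear and preserves
weights. Therefore $\kappa$ preserves the homogeneous submodule
$\ben^m(\Omega^\bullet_R\otimes G)$, while $\pi$ maps it to $\aen^mG$. The homotopy formula
thus extends to the completions, and $Z_\lambda$ is good.

\emph{Step 3.} An intersection of two sets $Z_\lambda$ is again of this form. By Step 1
and induction on their number, any union of them is good. Let $Z$ be the union of all of
them. A monic polynomial of degree $N$ has at most $N$ roots, so the zero set of $J$ lies
over $Z$. Hence $D_Z$ is the $J$-adic completion, and the first assertion follows.
If $q\le N$, then $Z=X^q$ and $G_Z=G$.
\end{proof}

\subsection{Proof of the principle}

The next lemma uses the countability argument of Amitsur and Dixmier.

\begin{lem}\label{lem:fibers}
Let $M$ be a complex of countably generated projective modules over
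$\CC[b_1,\dots,b_r]$. If its fibers at all points of $\CC^r$ are acyclic, then $M$ is
contractible.
\end{lem}

\begin{proof}
We show that $M$ is acyclic by induction on $r$, the case $r=0$ being trivial. For each
$a\in\CC$ the complex $M/(b_r-a)M$ is acyclic by induction, so $b_r-a$ acts bijectively on
$H^\bullet(M)$. Thus $H^\bullet(M)$ is a vector space over $\CC(b_r)$. It has at most
countable dimension over $\CC$, while $\CC(b_r)$ has uncountable dimension. So it is zero.

Each module of cocycles of $M$ is now an $r$th syzygy. It is projective by Hilbert's
syzygy theorem, and so $M$ splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LG}]
Fix $N$, and put $I=(f_1(t_1),\dots,f_n(t_n))\subset R\otimes\Oc$. Let $\Kc$ be the cone
of $\phi$, and $\wh\Kc$ the cone of $\Sym(L)^\wedge_I\to\Sym(L')^\wedge_I$.

We first show that $\wh\Kc$ is acyclic. The powers of $I$ are cofinal with the ideals
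$(f_1(t_1)^m,\dots,f_n(t_n)^m)$. As the $f_i$ are monic, the quotient of $R\otimes L^j$
by any of these ideals is a finitely generated projective $R$-module. So each term of
$\Sym(L)^\vee_I$ is the union of a sequence of split inclusions of finitely generated
projective $R$-modules. It follows that this complex consists of countably generated
projective modules, and that its $R$-dual is $\Sym(L)^\wedge_I$. Its fiber at
$b\in\CC^{nN}$ is $\Sym(L)^\vee_{I(b)}$, where $I(b)\subset\Oc$ is the specialization of
$I$. The same holds for $L'$.

The zero set of $I(b)$ is finite. By \eqref{eq:CRT} and the hypothesis, the cone of
$\Sym(L')^\vee_I\to\Sym(L)^\vee_I$ has acyclic fibers. It is contractible by
Lemma \ref{lem:fibers}. Hence its $R$-dual, which is $\wh\Kc$ up to a shift, is acyclic.

Next, $d_R$ extends by continuity to $\Omega^\bullet_R\otimes_R\wh\Kc$. It commutes with
the differential of $\wh\Kc$, because it does so on the dense subspace
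$\Omega^\bullet_R\otimes\Kc$. Since $L$ lies in negative degrees, the part of
$\Sym(L)^\wedge_I$ of degree $-k$ is
\[
\bigoplus_{q\le k}\ \bigl((R\otimes G_q)^\wedge_J\bigr)_{\Sigma_q},
\qquad G_q=(L^{\otimes q})^{-k}.
\]
Here $G_q$ is finitely generated over $\Oc_q$, and taking coinvariants of the symmetric
group $\Sigma_q$ is exact. The same holds for $L'$. So Lemma \ref{lem:poincare} gives an
exact sequence of complexes
\[
0\to\Kc'\to\wh\Kc\xrightarrow{d_R}\Omega^1_R\otimes_R\wh\Kc\xrightarrow{d_R}\cdots
\xrightarrow{d_R}\Omega^{nN}_R\otimes_R\wh\Kc\to0,
\]
where $\Kc'$ is the kernel of the first $d_R$. It also shows that $\Kc\to\Kc'$ is an
isomorphism in degrees $\ge-N$.

The sequence is finite, and each $\Omega^p_R\otimes_R\wh\Kc$ is a finite sum of copies of
$\wh\Kc$. Therefore $\Kc'$ is acyclic, and $H^j(\Kc)=0$ for $j>-N$. As $N$ was arbitrary,
$\Kc$ is acyclic.
\end{proof}

\section{A model for spaces of sections}\label{sec:model}

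\subsection{The universal fibration}

Let $B_r$ be the variety of idempotent $r\times r$ matrices $e$ of rank $n$. It is a
bundle of affine spaces over $G(n,\CC^r)$, so $B=\bigcup_r\Sing (B_r)_\an$ is a model of
$BGL_n(\CC)$. The vector bundle with fibers $\operatorname{Im}e$ has the connection
$e\circ d$. Its Chern forms define a quasi-isomorphism
\[
P=\CC[p_1,\dots,p_n]\lra\Th(B),\qquad \deg p_i=2i.
\]
Let $E\to B$ be the associated Kan fibration with fiber $Y_n$. A simplex of $E$ is a
simplex of $B$ together with a continuous section over it of the associated
$Y_n$-bundle. Up to homotopy, $E\to B$ is the inclusion
$\sk_{2n}\subset G(n,\CC^\infty)$. All Schubert cells have even dimension. So $Y_n$ is
$2n$-connected, and $H^\bullet(E)=Q$, with $p_i$ mapping to $c_i$.

By (S2) there is a relative minimal model
\[
\Mc=P\otimes\Lambda V\lra\Th(E),
\]
where $V$ is of finite type and lies in degrees $>2n$. The quotient of $\Mc$ by the
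elements of degree $>2n$ is $Q$, and $\Mc\to Q$ is a quasi-isomorphism.

Let $\Ws_P$ be $P\otimes\Ws$ with the differential $dh_i=c_i-p_i$. It is the Koszul
complex of a regular sequence in $P\otimes Q$, so $h_i\mapsto0$, $p_i\mapsto c_i$ defines
a surjective quasi-isomorphism $\Ws_P\to Q$. By (S1) we can fix, once and for all, a
quasi-isomorphism of $P$-cdga's
\begin{equation}\label{eq:MW}
\Mc\lra\Ws_P .
\end{equation}
Both sides are semifree dg-modules over $P$. Setting $p_i=0$ therefore gives a
quasi-isomorphism $\Lambda V\to\Ws$.

\subsection{The coalgebra $\Ss(A)$}

Call a $P$-cdga $A$ \emph{short} if it vanishes above degree $2n$. In that case
$L(A)=\Hom(V,A)$ lies in negative degrees, and we put $\Ss(A)=\Sym L(A)$. For a connected
dg-coalgebra $C$, the complex $\Hom(C,A)$ is a cdga under convolution. It contains $A$ by
means of the counit, and so it is a $P$-cdga.

\begin{prop}\label{prop:S}
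\emph{(a)} There is a differential $\partial$ making $\Ss(A)$ a CE-coalgebra, functorially
in $A$, for which morphisms of connected dg-coalgebras $C\to\Ss(A)$ correspond naturally
and bijectively to morphisms of $P$-cdga's $\Mc\to\Hom(C,A)$.

\emph{(b)} The maps $\partial_1-d_A$ and $\partial_q$, $q\ge2$, are $A$-multilinear.

\emph{(c)} A quasi-isomorphism $A\to A'$ of short $P$-cdga's induces quasi-isomorphisms
$L(A)\to L(A')$ and $\Ss(A)\to\Ss(A')$.
\end{prop}

\begin{proof}
Forget the differentials at first. Both kinds of morphisms in (a) then amount to linear
maps $C\otimes V\to A$ of degree $0$. Let $u\colon\Mc\to\Hom(\Ss(A),A)$ correspond to the
identity of $\Ss(A)$. For $v\in V$, the map $u(v)$ is the projection to $L(A)$ followed
by evaluation at $v$. So the equations
\[
u(dv)=d_A\circ u(v)-(-1)^{|v|}\,u(v)\circ\partial,\qquad v\in V,
\]
prescribe the projection of $\partial$ to $L(A)$, and define a coderivation $\partial$.
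By the Leibniz rule the same equation holds for all elements of $\Mc$. Hence
$u(v)\circ\partial^2=\pm u(d^2v)=0$, and the coderivation $\partial^2$ vanishes.

A coalgebra map $\phi\colon C\to\Ss(A)$ is a chain map if and only if
$u(v)\circ(\partial\phi-\phi\partial_C)=0$ for all $v\in V$. This says exactly that the
corresponding map $\Mc\to\Hom(C,A)$ is a chain map, and (a) follows.

Apart from the term $d_A$, one obtains $\partial_q(\ell_1\cdots\ell_q)(v)$, up to sign, by
substituting $\ell_1,\dots,\ell_q$ into the part of $dv$ of word length $q$ in $V$ and
multiplying in $A$. This gives (b).

For (c), filter $L(A)$ by the degree in $V$. The filtration is finite in each degree. By
minimality of $\Mc$, its quotients are the $\Hom(V^k,A)$ with differential $d_A$. This
proves the claim for $L$, and \eqref{eq:linear} gives it for $\Ss$.
\end{proof}

In particular, $\Ss(\CC)^*=\Lambda V$ when $P$ acts on $\CC$ by $p_i\mapsto0$.

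\subsection{Comparison with topology}

For a simplicial set $K$ over $B$, let $\Sect(K)$ be the simplicial mapping space of lifts
of $K\to B$ to $E$. It takes weak equivalences to weak equivalences, and inclusions to
Kan fibrations. Attaching a $j$-simplex to $K$ gives a fibration with fiber
$\Omega^jY_n$, which is simply connected for $j\le n$. Suppose that $K$ is a finite complex
of dimension $\le n$ and $K'$ is a subcomplex. Then $\Sect(K)$ and the fiber of
$\Sect(K)\to\Sect(K')$ are simply connected, with finitely generated homotopy groups.

\begin{Defi}
A \emph{pair} $(K,A)$ consists of a simplicial set $K$ over $B$, a short $P$-cdga $A$ and
a quasi-isomorphism of $P$-cdga's $A\to\Th(K)$. We require that $K$ receive a weak
equivalence from a finite simplicial complex of dimension $\le n$. A morphism
$(K',A')\to(K,A)$ is a map $K'\to K$ over $B$ with a compatible $P$-morphism $A\to A'$.

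A \emph{chart} of a pair consists of a Sullivan model $\Lambda U\to\Th(\Sect(K))$, with
$U$ of finite type in degrees $\ge2$, and a $P$-morphism $\eps$ making the diagram
\[
\xymatrix{
\Mc\ar[r]^-{\eps}\ar[d]&A\otimes\Lambda U\ar[d]\\
\Th(E)\ar[r]^-{\mathrm{ev}^*}&\Th(K\times\Sect(K))
}
\]
commute up to homotopy over $P$. Here $\mathrm{ev}$ is the evaluation map.
\end{Defi}

The right arrow is a quasi-isomorphism by the K\"unneth formula, so charts exist by (S1).
Since $A\otimes\Lambda U=\Hom(\Sym U^*,A)$, a chart gives a morphism of CE-coalgebras
\[
\psi\colon\Sym U^*\lra\Ss(A).
\]

\begin{lem}\label{lem:natural}
Let $(K',A')\to(K,A)$ be a morphism of pairs, where $A'$ vanishes above degree $n$. Choose
charts of both pairs, and a Sullivan representative $\rho\colon\Lambda U'\to\Lambda U$ of
the restriction $\Sect(K)\to\Sect(K')$. Then the square
\[
\xymatrix{
\Sym U^*\ar[r]^-{\psi}\ar[d]_{\rho^*}&\Ss(A)\ar[d]\\
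\Sym U'^{\,*}\ar[r]^-{\psi'}&\Ss(A')
}
\]
commutes on cohomology, and so does the square of its linear parts.
\end{lem}

\begin{proof}
The two composites correspond to two maps $\Mc\to A'\otimes\Lambda U$. Both lift, up to
homotopy, the map induced by $K'\times\Sect(K)\to E$. So they are homotopic by (S1). The
cdga $A'[s,ds]$ is short because $n+1\le2n$, and the homotopy gives a morphism
$\Sym U^*\to\Ss(A'[s,ds])$. The evaluations at $s=0$ and $s=1$ are both left inverse to
the quasi-isomorphism $A'\to A'[s,ds]$. By Proposition \ref{prop:S}(c), they induce the
same map on the cohomology of $\Ss$, and also on that of $L$.
\end{proof}

To glue charts we need a relative form of (S1).

\begin{lem}\label{lem:extend}
Consider a commutative square of $P$-cdga's with quasi-isomorphisms $g\colon C\to C'$,
$g_0\colon C_0\to C'_0$ and surjections $C\to C_0$, $C'\to C'_0$. Let $\Mc\to C'$ be a
$P$-morphism. Any lift up to homotopy of $\Mc\to C'_0$ along $g_0$ extends, together with
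its homotopy, to a lift up to homotopy of $\Mc\to C'$ along $g$.
\end{lem}

\begin{proof}
Put $\wt C=\{(c,\gamma)\in C\times C'[s,ds]:\gamma(0)=g(c)\}$, and define $\wt C_0$ in the
same way. A lift with a homotopy is a strict lift along the surjective quasi-isomorphism
$\wt C\to C'$, $(c,\gamma)\mapsto\gamma(1)$. The map
$\wt C\to\wt C_0\times_{C'_0}C'$ is a quasi-isomorphism, as both sides map
quasi-isomorphically to $C'$. It is surjective, since any lift of a path from $C'_0$ to
$C'$ can be corrected at its endpoints by linear interpolation. Now apply (S1).
\end{proof}

\begin{prop}\label{prop:top}
For every chart of every pair, $\psi$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By \eqref{eq:linear} it is enough to prove this for $\psi_1\colon U^*\to L(A)$. Apply
Lemma \ref{lem:natural} when $K'\to K$ is a weak equivalence. The vertical maps are then
quasi-isomorphisms on linear parts, by (S3) and Proposition \ref{prop:S}(c). So we may
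assume that $K$ is a finite simplicial complex of dimension $\le n$ and $A=\Th(K)$, and it
suffices to treat one chart. We use induction on the number of simplices.

If $K$ is empty, both sides are zero. If $K$ is a simplex, we may replace it by a vertex.
Then $\Sect(K)\simeq Y_n$. By (S2) the quotient map $\Mc\to\Lambda V$ is a chart, and for
this chart $\psi$ is the identity.

Otherwise $K=K_1\cup K_2$, where $K_1$, $K_2$ and $K_0=K_1\cap K_2$ are proper
subcomplexes. Put $A_i=\Th(K_i)$ and $Z_i=\Sect(K_i)$. Then
\[
A=A_1\times_{A_0}A_2,\qquad \Sect(K)=Z_1\times_{Z_0}Z_2 .
\]
Choose a chart $(\Lambda U_0,\eps_0)$ of $(K_0,A_0)$, with a homotopy. For $i=1,2$, use
(S2) to extend $\Lambda U_0$ to a model $\Lambda U_i$ of $Z_i$. By (S2) again,
$\Lambda U=\Lambda U_1\otimes_{\Lambda U_0}\Lambda U_2$ is a model of $\Sect(K)$. Apply
Lemma \ref{lem:extend} to the square
\[
\xymatrix{
A_i\otimes\Lambda U_i\ar[r]\ar[d]&\Th(K_i\times Z_i)\ar[d]\\
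A_0\otimes\Lambda U_i\ar[r]&\Th(K_0\times Z_i)
}
\]
and to the pullback of $\eps_0$ and its homotopy along $Z_i\to Z_0$. This gives charts
$(\Lambda U_i,\eps_i)$ with homotopies. After pullback to $\Sect(K)$ these data agree over
$K_0$, so they glue to a chart $(\Lambda U,\eps)$ of $(K,A)$. The linear parts form a
commutative diagram of complexes with exact rows
\[
\xymatrix@C=1.5em{
0\ar[r]&U^*\ar[r]\ar[d]&U_1^*\oplus U_2^*\ar[r]\ar[d]&U_0^*\ar[r]\ar[d]&0\\
0\ar[r]&L(A)\ar[r]&L(A_1)\oplus L(A_2)\ar[r]&L(A_0)\ar[r]&0.
}
\]
The middle and right arrows are quasi-isomorphisms by induction. Hence so is the left one.
\end{proof}

\section{The Lie algebra of vector fields}\label{sec:VF}

\subsection{The characteristic morphism}\label{subsec:char}

Let $\nabla$ be an algebraic connection on the tangent bundle of $X$; one exists because
$X$ is affine. Its Chern forms make $A=\Omega^\bullet(X)$ a short $P$-cdga. The coalgebra
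$\CE_\bullet(T(X))$ is local, and so is $\Ss(A)$ by Proposition \ref{prop:S}(b).

\paragraph{Polydifferential cochains.}
Let $\Cc\subset\Hom(\CE_\bullet(T(X)),A)$ be the sub-cdga of polydifferential cochains.
Note that $T(X)$ acts trivially on the coefficients $A$ here. Polydifferential operators
localize, so $\Cc$ is the algebra of global sections of a sheaf of cdga's on $X$.

On an affine open set with \'etale coordinates $z^1,\dots,z^n$, let $\xi^i$ be the
$1$-cochain $\alpha\mapsto\alpha(z^i)$. There the sheaf is freely generated over the
functions by the $dz^i$ and by the $\xi^i$ with all their derivatives
$\xi^i_j,\xi^i_{jk},\dots$, all of degree $1$. Put $\eta^j=dz^j-\xi^j$ and
$\Xi=(\xi^i_k)$, and sum over repeated indices. The total differential is the de Rham
differential plus the dual of the bracket, so
\[
d\xi^i=dz^j\xi^i_j-\xi^j\xi^i_j=\eta^j\xi^i_j,\qquad
d\xi^i_k=\eta^j\xi^i_{jk}+\xi^i_j\xi^j_k .
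\]
Thus the ideal $(\eta)$ generated by $\eta^1,\dots,\eta^n$ is closed under $d$, and
$d\Xi\equiv\Xi^2$ modulo $(\eta)$. Also $(\eta)^{n+1}=0$, since the $n$ generators are odd.

\paragraph{Two connections.}
Let $\omega_0=\Gamma_jdz^j$ be the matrix of $\nabla$ in the frame
$\partial/\partial z^i$. For a vector field $\alpha$, the operator
$\beta\mapsto[\alpha,\beta]-\nabla_\alpha\beta$ is $\Oc$-linear. It defines a global
$1$-cochain with values in endomorphisms of the tangent bundle, whose matrix is
$-\Xi-\Gamma_j\xi^j$. Adding it to $\omega_0$ gives
\[
\omega_1=\Gamma_j\eta^j-\Xi .
\]
So a change of coordinates acts on $\omega_0$ and $\omega_1$ by the same gauge
transformation. Their Chern and Chern--Simons forms are therefore global elements
of $\Cc$. Modulo $(\eta)$ we have
\[
F_{\omega_1}\equiv-d\Xi+\Xi^2\equiv0 .
\]
Hence every monomial of degree $>2n$ in the $c_i(F_{\omega_1})$ lies in $(\eta)^{n+1}=0$.
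We obtain a morphism of $P$-cdga's
\[
\chi\colon\Ws_P\lra\Cc,\qquad p_i\mapsto c_i(F_{\omega_0}),\quad
c_i\mapsto c_i(F_{\omega_1}),\quad h_i\mapsto\cs_i(\omega_0,\omega_1).
\]
Compose it with \eqref{eq:MW} and apply Proposition \ref{prop:S}(a). The result is a
morphism
\[
\phi\colon\CE_\bullet(T(X))\lra\Ss(A),
\]
which is local because $\chi$ takes values in $\Cc$.

The vanishing argument used nothing about the $\Gamma_j$. So the construction also applies
to a polynomial family of connections $\nabla_s$, with $\Cc[s,ds]$ and $A[s,ds]$ in place
of $\Cc$ and $A$.

\begin{prop}\label{prop:phi}
The morphism $\phi$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We check the hypothesis of Theorem \ref{thm:LG} at a point $x$. \'Etale coordinates
centered at $x$ identify $\Sym(T(X)[1])^\vee_x$ with $\CE^\bullet(W_n)$. Evaluation at $x$
is a morphism of $P$-cdga's $A\to\CC$. It gives the first arrow in
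\begin{equation}\label{eq:stalk}
\Lambda V=\Ss(\CC)^*\lra\Sym(L(A))^\vee_x\xrightarrow{\ \phi^*\ }\CE^\bullet(W_n).
\end{equation}
The middle algebra is freely generated by $V\otimes\wh A_x^{\,\vee}$, where
$\wh A_x^{\,\vee}$ is the continuous dual of the formal de Rham complex at $x$. By the
formal Poincar\'e lemma, $\CC\to\wh A_x^{\,\vee}$ is a quasi-isomorphism. Filtering by word
length and by the degree in $V$, as in Proposition \ref{prop:S}(c), shows that the first
arrow is a quasi-isomorphism.

The composite \eqref{eq:stalk} is the quasi-isomorphism $\Lambda V\to\Ws$ followed by the
map $\chi_x\colon\Ws\to\CE^\bullet(W_n)$, obtained from $\chi$ by setting $dz^j=0$ and
evaluating at $x$. On the coordinate neighborhood, the family of connections
$d+s\Gamma_jdz^j$ gives a homotopy between $\chi_x$ and the corresponding map for
$\Gamma_j=0$. For $\Gamma_j=0$ we have $\omega_0=0$ and $\omega_1=-\Xi$, so that map is
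the quasi-isomorphism (GF). Hence the composite \eqref{eq:stalk} is a quasi-isomorphism,
and so is its second arrow.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $X$ be a smooth affine complex variety of dimension $n$.

\emph{(a)} There is an isomorphism of graded commutative algebras
\[
\tau_X\colon H^\bullet\bigl(\Sect(\ul Y_X/X_\an),\CC\bigr)\lra H^\bullet_\Lie(T(X)),
\]
natural with respect to \'etale morphisms of smooth affine varieties.

\emph{(b)} The algebra $H^\bullet_\Lie(T(X))$ is finite-dimensional in each degree. Up to
isomorphism it depends only on $n$ and on the rational homotopy type of $X_\an$ together
with the rational Chern classes of $X$.
\end{thm}

\begin{proof}
\emph{The isomorphism.} Since $T(X)$ is a projective $\Oc$-module, we can choose
$\Oc$-linear maps $\iota\colon T(X)\to\Oc^r$ and $\pi\colon\Oc^r\to T(X)$ with
$\pi\iota=1$. The idempotent $\iota\pi$ is a map $X\to B_r$. It pulls back the universal
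bundle and its connection to the tangent bundle and $\nabla=\pi\circ d\circ\iota$. By (DR),
$K=\Sing X_\an$ and $A=\Omega^\bullet(X)$ form a pair. Moreover $\Sect(K)$ has the weak
homotopy type of $\Sect(\ul Y_X/X_\an)$. Choose a chart. By Propositions \ref{prop:top}
and \ref{prop:phi} we have quasi-isomorphisms of dg-coalgebras
\[
\CE_\bullet(T(X))\xrightarrow{\ \phi\ }\Ss(A)\xleftarrow{\ \psi\ }\Sym U^* .
\]
Their duals are quasi-isomorphisms of cdga's, and $\Lambda U$ is a model of the space of
sections. So $\tau_X=\phi^*\circ(\psi^*)^{-1}$ is an isomorphism of cohomology algebras.
Since $U$ is of finite type, these algebras are finite-dimensional in each degree.

\emph{Naturality.} By Lemma \ref{lem:natural}, $\tau_X$ does not depend on the chart. For
an \'etale map $X'\to X$, equip $X'$ with the pullback of $(\iota,\pi)$. The formulas of
\S\ref{subsec:char} commute with \'etale pullback, and $\psi$ is natural on cohomology by
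Lemma \ref{lem:natural}. So it remains to see that $\tau_X$ does not depend on
$(\iota,\pi)$.

Given two choices $(\iota_0,\pi_0)$ and $(\iota_1,\pi_1)$, of sizes $r_0$ and $r_1$, put
\[
\iota(s)=\bigl((1-s)\iota_0,\ s\iota_1\bigr),\qquad
\pi(s)=\bigl((1-s)(1+2s)\pi_0,\ s(3-2s)\pi_1\bigr).
\]
Then $\pi(s)\iota(s)=1$. The resulting map $X\times\AAA^1\to B_{r_0+r_1}$ makes
$(\Sing(X\times\AAA^1)_\an,A[s,ds])$ a pair. The pulled back connection is
$\nabla_s+(2s-1)\,ds$, where $\nabla_s=\pi(s)\circ d_X\circ\iota(s)$, and the closed scalar
term does not affect its curvature. So the family $\nabla_s$ gives a morphism
$\CE_\bullet(T(X))\to\Ss(A[s,ds])$, which specializes to the morphisms $\phi$ for $s=0,1$.
The restrictions of sections from $X_\an\times\CC$ to $s=0$ and to $s=1$ are homotopic.
By Lemma \ref{lem:natural}, the two values of $s$ give the same $\tau_X$.

The choice at $s=0$ is $(\iota_0,\pi_0)$ extended by zeros. The choice at $s=1$ depends
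only on $(\iota_1,\pi_1)$ and $r_0$. Any two choices can be extended by zeros to the same
size $r_0$, so they give the same $\tau_X$.

\emph{Invariance.} Let $X'$ have the same dimension, rational homotopy type and Chern
classes as $X$. That is, their cdga's of rational polynomial forms are connected by
quasi-isomorphisms matching the Chern classes. By (DR) the same holds for $A$ and
$A'=\Omega^\bullet(X')$. Hence there is a Sullivan algebra $\Nc$ with $\Nc^0=\CC$, and
there are quasi-isomorphisms $A\leftarrow\Nc\to A'$ matching the Chern classes.

The sum of $\Nc^{>n+1}$ and a complement to the cocycles in $\Nc^{n+1}$ is an acyclic
dg-ideal, and both maps kill it. Replace $\Nc$ by the quotient, and choose cocycles
representing the Chern classes. This makes $\Nc$ a short $P$-cdga. The $P$-structure which
it induces on $A$ sends $p_i$ to $c_i(F_{\omega_0})+da_i$ for some $a_i\in A$. This
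structure and the original one are the two specializations of the structure
$p_i\mapsto c_i(F_{\omega_0})+d(sa_i)$ on $A[s,ds]$. The same applies to $A'$. So $A$ and
$A'$ are connected by quasi-isomorphisms of short $P$-cdga's. Propositions
\ref{prop:S}(c) and \ref{prop:phi} now give
$H^\bullet_\Lie(T(X))\simeq H^\bullet_\Lie(T(X'))$ as algebras.
\end{proof}

\subsection{An example: curves}

For $n=1$ we have $Y_1\simeq S^3$, so $V$ has one generator $v$, of degree $3$, and we may
take $dv=p_1^2$. Thus $\Ss(A)=\Sym(\Omega^\bullet(X)[3])$, with only the de Rham
differential. By Proposition \ref{prop:phi}, $H^\bullet_\Lie(T(X))$ is the free graded
commutative algebra on one generator of degree $3$ and $\dim H^1(X_\an,\CC)$ generators of
degree $2$. This agrees with the description for Krichever--Novikov algebras in
\cite[\S6.5]{HK}.

\end{document}
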